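\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sd}{\textup{sd}}
\newcommand{\lk}{\textup{lk}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{Sharp Morse inequalities for pinched handles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shelled $h$-tiling of a closed triangulated manifold is a handle decomposition whose handles are pinched simplices. We prove that its numbers of critical tiles satisfy the strong Morse inequalities after an explicit binomial change of variables. There is no other constraint on smooth manifolds which are simply connected of dimension at least six, or which carry a perfect Morse function. In dimension three, the possible numbers are determined by the Heegaard genus. These results hold for arbitrary orderings of the facets, so that they measure exactly how close to shellable the triangulations of these manifolds can be.
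\end{abstract}

\section{Introduction}

The numbers of handles of a closed manifold satisfy the Morse inequalities, and S.~Smale \cite{Smale} proved these to be sharp for simply connected smooth manifolds of dimension at least six. In the simplicial category, one builds a manifold by attaching its facets one after the other. The simplest such constructions are the shellings. They exist on boundaries of convex polytopes \cite{BruMan} and on all piecewise linear spheres after sufficiently many barycentric subdivisions \cite{AdipBen,AdipIzm}, but on no other closed manifold. To go beyond spheres, N.~Salepci and J.-Y.~Welschinger \cite{SaWel,WelAdv} introduced shelled $h$-tilings. They allow one more kind of attachment, that of a {\it critical tile}, which is a pinched handle. Every finite simplicial complex carries such a tiling after finitely many stellar subdivisions at facets \cite{WelAdv}. Its {\it critical vector} $c=(c_0,\dots,c_n)$ counts the critical tiles of each index and satisfies the usual Morse inequalities \cite{SaWel,WelSpec}.

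For the larger class of Morse shellings, Welschinger \cite{Wel} proved that after barycentric subdivisions, the critical vectors are those of the discrete Morse functions of R.~Forman \cite{For}. He observed that turning a Morse shelling into a shelled $h$-tiling creates critical tiles, and asked what these tilings encode of the topology and combinatorics of a complex. Our aim is to determine their critical vectors on closed manifolds. They turn out to be very different from those of Morse functions.

We work with arbitrary orderings of the facets. For every facet $F$, let $R(F)$ be the set of its vertices $v$ such that $F\setminus\{v\}$ lies in an earlier facet. A {\it pinch} is a pair $(\sigma,F)$ such that $R(F)\subset\sigma\subset F$ and $\sigma$ lies in an earlier facet. Shellings are the orderings without pinch, and shelled $h$-tilings are those with at most one pinch per facet. Counting pinches extends the critical vector to all orderings, see Definition \ref{defcritical}.

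Let $n\geq 2$ and let $\Phi$ be the linear automorphism of $\Q^{n+1}$ which maps $m=(m_0,\dots,m_n)$ to the vector $c$ given by
\begin{equation}
\label{eqnPhi}
c_0=m_0,\qquad c_n=m_n,\qquad c_k=\binom{n-1}{k}\sum_{j=1}^k\binom{k-1}{j-1}m_j\quad\text{for }0<k<n.
\end{equation}
We set $s_j(m)=\sum_{i=0}^j(-1)^{j-i}m_i$ and write $m\succeq m'$ when $s_j(m)\geq s_j(m')$ for every $j<n$ and $s_n(m)=s_n(m')$. The strong Morse inequalities thus read $m\succeq b(K;\F)$, where $b(K;\F)$ is the vector of Betti numbers of $K$ over the field $\F$. Our first main result is that they are satisfied by $\Phi^{-1}(c)$.

\begin{theo}
\label{theoineq}
Let $K$ be a closed triangulated manifold of dimension $n\geq 2$, combinatorial or not. Let $c=\Phi(m)$ be the critical vector of a shelled $h$-tiling of $K$, or of any ordering of its facets. Then,

1) For every field $\F$, $m\succeq b(K;\F)$.

2) If $K$ is connected, its fundamental group is generated by at most $m_1-m_0+1$ elements. If moreover $n=3$, its Heegaard genus is at most $m_1-m_0+1$.
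\end{theo}

Explicitly, the inequalities of the first part read
$$\sum_{k=0}^j(-1)^{j-k}\binom{n-1-k}{j-k}c_k\;\geq\;\binom{n-1}{j}\sum_{k=0}^j(-1)^{j-k}b_k(K;\F),\qquad 0\leq j<n.$$
They imply that $c_k\geq\binom{n-1}{k}\sum_{j=1}^k\binom{k-1}{j-1}b_j(K;\F)$ for $0<k<n$. A single homology class of degree $j\in\{1,\dots,n-1\}$ thus costs $\binom{n-1}{j}$ pinched handles of index $j$, and further ones of every index up to $n-1$. These inequalities have the same shape as the ones that P.~Schenzel \cite{Sch} and I.~Novik and E.~Swartz \cite{NovSw} obtained for the face numbers of Buchsbaum complexes, and our proof uses the face ring as well. Our second main result is a converse.

\begin{theo}
\label{theoexist}
Let $K$ be a closed combinatorial manifold of dimension $n\geq 2$, equipped with a discrete Morse function having $m'_j$ critical faces of index $j$, $0\leq j\leq n$. Let $c\in\Z^{n+1}$ be such that $\Phi^{-1}(c)\succeq m'$. Then, for every large enough $d$, the $d$-th barycentric subdivision of $K$ carries an ordering of its facets with critical vector $c$. After finitely many stellar subdivisions at facets, it carries a shelled $h$-tiling with critical vector $c$.
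\end{theo}

Together, they provide a counterpart to Smale's theorem for pinched handles.

\begin{cor}
\label{corsmale}
Let $M$ be a smooth closed manifold of dimension $n\geq 2$. Assume that $M$ is simply connected with $n\geq 6$, or that it carries a Morse function which is perfect over some field. Then, for every $c\in\Z^{n+1}$, the following are equivalent.

1) Some triangulation of $M$ carries a shelled $h$-tiling with critical vector $c$.

2) For every field $\F$, $\Phi^{-1}(c)\succeq b(M;\F)$.

3) For every $PL$-triangulation $K$ of $M$ and every large enough $d$, the $d$-th barycentric subdivision of $K$ carries an ordering of its facets with critical vector $c$.
\end{cor}

Here $PL$-triangulations refer to the piecewise linear structure given by the smooth one. In dimension three, no assumption is needed.

\begin{cor}
\label{corthree}
Let $M$ be a closed connected three-manifold of Heegaard genus $g$. The critical vectors of the shelled $h$-tilings on the triangulations of $M$ are the vectors $c\in\Z^4$ such that
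$$c_0\geq 1,\qquad c_3\geq 1,\qquad c_1\geq 2(g+c_0-1)\qquad\text{and}\qquad c_0-c_1+c_2-c_3=0.$$
\end{cor}

We deduce the least number $\mu(M)$ of critical tiles of a shelled $h$-tiling on a triangulation of $M$. For a fixed complex, this number was introduced in \cite{WelAdv} as a measure of its lack of shellability.

\begin{cor}
\label{cormin}
Let $M$ be as in Corollary \ref{corsmale} or \ref{corthree} and let $m'_j$ be the least number of critical points of index $j$ of a Morse function on $M$. Then,
$$\mu(M)=m'_0+m'_n+\sum_{j=1}^{n-1}m'_j\sum_{k=j}^{n-1}\binom{n-1}{k}\binom{k-1}{j-1}.$$
In particular, $\mu(S^1\times S^{n-1})=2^{n-1}+2$, $\mu(\R P^n)=\frac12(3^{n-1}+3)$, and $\mu(M)=4g+2$ for a three-manifold of Heegaard genus $g$.
\end{cor}

For Morse shellings, the corresponding numbers are $4$, $n+1$ and $2g+2$ by \cite{Wel,SaWel,Ben}.

Section \ref{secpinches} introduces pinches, relates facet orderings to shelled $h$-tilings and derives the corollaries from the two theorems. Theorem \ref{theoineq} is proved in section \ref{secineq}. Its first part comes from counting in two ways the sections of a line bundle on a curve, which has one component for every facet of $K$. Theorem \ref{theoexist} is proved in section \ref{secexist}. We start there from the filtration of the second barycentric subdivision used in \cite{Wel}, and order each of its pieces with the help of convex polytopes.

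\section{Pinches}
\label{secpinches}

\subsection{Simplicial complexes and discrete Morse functions}
\label{subsecprelim}

We follow the terminology of \cite{Wel,RS}. Simplicial complexes are finite and contain the empty face. A simplex $\sigma$ is identified with its set of vertices, whose cardinality is denoted by $\#\sigma$. In a pure $n$-dimensional complex $K$, the faces of dimensions $n$ and $n-1$ are called {\it facets} and {\it ridges}. We denote by $K^{[0]}$ the set of vertices of $K$, by $\lk_K(\sigma)$ the link of a face and by $*$ the join. The complex $K$ is a closed {\it triangulated manifold} when its geometric realization $\vert K\vert$ is a closed topological manifold. The links of its non-empty faces then have the homology of spheres of their dimensions. It is a closed {\it combinatorial manifold} when these links are piecewise linear spheres.

The {\it stellar subdivision} at a facet $F$ replaces $F$ with the cone over its boundary. The {\it barycentric subdivision} $\sd(K)$ has one vertex $\hat\sigma$ for every non-empty face $\sigma$ of $K$, and its faces are the chains of such faces. The link of $\hat\sigma$ in $\sd(K)$ is isomorphic to $\sd(\partial\sigma)*\sd(\lk_K(\sigma))$. The vertices of the first factor correspond to the non-empty proper faces of $\sigma$, and those of the second one to the faces strictly containing $\sigma$.

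We only use the following property of a discrete Morse function on $K$, see section 3 of \cite{For}. It provides a filtration $\{\emptyset\}=K_0\subset K_1\subset\dots\subset K_r=K$ by subcomplexes such that each difference $K_i\setminus K_{i-1}$ consists either of one {\it critical face}, whose index is its dimension, or of a {\it pair} $\theta\subset\tau$ with $\#\tau=\#\theta+1$. If $m'_j$ is the number of critical faces of index $j$, then $\chi(K)=\sum_j(-1)^jm'_j$. Moreover, $\sd(K)$ carries a discrete Morse function with the same vector $m'$, see Theorem 1.1 of \cite{Zhu}.

\subsection{Facet orderings versus shelled $h$-tilings}
\label{subsecorderings}

Let $K$ be a pure $n$-dimensional complex equipped with a {\it facet ordering}, that is a total order on its facets. The {\it restriction set} $R(F)$ of a facet $F$ is the set of vertices $v\in F$ such that the ridge $F\setminus\{v\}$ lies in an earlier facet.

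\begin{defi}
\label{defcritical}
A pinch is a pair $(\sigma,F)$, where $F$ is a facet and $\sigma$ is a face, possibly empty, which lies in an earlier facet and satisfies $R(F)\subset\sigma\subset F$. When $n\geq 1$, the critical vector $c=(c_0,\dots,c_n)$ of the ordering is defined as follows. The entries $c_0$ and $c_n$ are the numbers of facets $F$ such that $R(F)=\emptyset$ and $R(F)=F$ respectively. For $0<k<n$, $c_k$ is the number of pinches $(\sigma,F)$ such that $\#\sigma=k$.
\end{defi}

By the definition of $R(F)$, every pinch satisfies $\#\sigma\leq n-1$. The faces of $F$ which lie in no earlier facet are obtained from the interval $[R(F),F]$ by removing the pinched faces, and the latter form a lower ideal of this interval. If $F$ has no pinch, the new faces thus form the whole interval, which is a {\it basic tile} in the sense of \cite{WelAdv,Wel}. If $F$ has exactly one pinch, they form $[R(F),F]\setminus\{R(F)\}$, which is a {\it critical tile} of index $\#R(F)$. The basic tiles $[\emptyset,F]$ and $[F,F]$ are also called critical, of indices $0$ and $n$. A {\it shelled $h$-tiling} of $K$ is therefore a facet ordering with at most one pinch per facet, and $c_k$ is then its number of critical tiles of index $k$.

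The next lemma is the double counting used by G.~Kalai \cite{Kal} for simple polytopes. For $h$-tilings, the identity (\ref{eqncount}) is Theorem 1.6 of \cite{WelAdv}.

\begin{lemma}
\label{lemmacount}
Let $n\geq 1$. For every face $\sigma$ of $K$, the number of facets $F$ such that $R(F)\subset\sigma\subset F$ exceeds by one the number of pinches of the form $(\sigma,F)$. As a consequence,
\begin{equation}
\label{eqncount}
\sum_F t^{\#R(F)}(1+t)^{n+1-\#R(F)}=\sum_{\emptyset\neq\sigma\in K}t^{\#\sigma}+\sum_{k=0}^{n-1}c_kt^k
\end{equation}
and $\chi(K)=\sum_{k=0}^n(-1)^kc_k$.
\end{lemma}

\begin{proof}
The first facet $F$ containing $\sigma$ satisfies $R(F)\subset\sigma$, since a vertex $v\in R(F)\setminus\sigma$ would give an earlier facet containing $F\setminus\{v\}$ and thus $\sigma$. It does not define a pinch, while all the other facets such that $R(F)\subset\sigma\subset F$ do. We get (\ref{eqncount}) by summing $t^{\#\sigma}$ over all pairs $(\sigma,F)$ such that $R(F)\subset\sigma\subset F$, and the last formula by setting $t=-1$.
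\end{proof}

Stellar subdivisions at facets turn any ordering into a shelled $h$-tiling, see Theorem 1.3 of \cite{WelAdv}. We need to know that this can be done without changing the critical vector.

\begin{prop}
\label{propstellar}
Let $c$ be the critical vector of a facet ordering of $K$. Then, after finitely many stellar subdivisions at facets, $K$ carries a shelled $h$-tiling with critical vector $c$.
\end{prop}

\begin{proof}
Let $F$ be a facet having at least two pinches and set $R=R(F)=\{v_1,\dots,v_k\}$. We may number $u_1,\dots,u_{n+1-k}$ the other vertices of $F$ in such a way that $R$ and $R\cup\{u_1\}$ are pinched. Let us subdivide $F$ with a new vertex $w$, and set $F_x=(F\setminus\{x\})\cup\{w\}$ for every $x\in F$. We replace $F$ in the ordering with $F_{v_1},\dots,F_{v_k},F_{u_1},\dots,F_{u_{n+1-k}}$. The restriction sets and pinches of the other facets do not change, while
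$$R(F_{v_i})=\{w,v_1,\dots,v_{i-1}\}\quad\text{and}\quad R(F_{u_i})=R\cup\{u_1,\dots,u_{i-1}\}.$$
A face containing $R(F_x)$ lies in no earlier facet of the form $F_y$, since it contains $y$. A face containing $w$ lies in no facet of the original complex. Hence $F_{v_i}$ has no pinch, and the pinched faces of $F_{u_i}$ are the pinched faces of $F$ which contain $u_1,\dots,u_{i-1}$ but not $u_i$. The pinches of $F$ are thus distributed among the new facets, so that $c_0,\dots,c_{n-1}$ do not change. Neither does $c_n$, by Lemma \ref{lemmacount}. Finally, $R$ goes to $F_{u_1}$ and $R\cup\{u_1\}$ to $F_{u_2}$, so that the number of facets having a pinch has increased. This number is bounded by the number of pinches, and the process terminates.
\end{proof}

\subsection{Critical vectors versus Morse vectors}
\label{subsecvectors}

We now assume $n\geq 2$. The change of variables (\ref{eqnPhi}) has the following description.

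\begin{lemma}
\label{lemmaPhi}
If $c=\Phi(m)$, then $s_n(c)=s_n(m)$ and
$$\sum_{k=0}^{n-1}c_kt^k(1-t)^{n-1-k}=\sum_{j=0}^{n-1}\binom{n-1}{j}s_j(m)t^j.$$
\end{lemma}

\begin{proof}
Set $x_k=c_k/\binom{n-1}{k}$ for $0\leq k<n$. Substituting $m_i=s_i(m)+s_{i-1}(m)$ in (\ref{eqnPhi}) gives $x_k=\sum_{i=0}^k\binom{k}{i}s_i(m)$, so that $s_j(m)=\sum_{k=0}^j(-1)^{j-k}\binom{j}{k}x_k$ by binomial inversion. The identity follows, since $\binom{n-1}{j}\binom{j}{k}=\binom{n-1}{k}\binom{n-1-k}{j-k}$. Its terms of degree $n-1$ give $s_{n-1}(c)=s_{n-1}(m)$, whence $s_n(c)=s_n(m)$.
\end{proof}

Let us set
$$\rho(t)=\sum_Ft^{\#R(F)}\quad\text{and}\quad H_K(t)=\sum_{\emptyset\neq\sigma\in K}\Big(\frac{t}{1-t}\Big)^{\#\sigma}.$$
The series $H_K$ does not depend on the ordering.

\begin{prop}
\label{proprho}
If a facet ordering of $K$ has critical vector $\Phi(m)$, then $s_n(m)=(-1)^n\chi(K)$ and
$$\frac{\rho(t)}{(1-t)^2}=(1-t)^{n-1}H_K(t)+\sum_{j=0}^{n-1}\binom{n-1}{j}s_j(m)t^j.$$
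\end{prop}

\begin{proof}
We replace $t$ with $t/(1-t)$ in (\ref{eqncount}) and multiply by $(1-t)^{n-1}$. Both statements then follow from Lemmas \ref{lemmacount} and \ref{lemmaPhi}.
\end{proof}

\begin{ex}
For $n=4$, $\Phi(m)=(m_0,\,3m_1,\,3m_1+3m_2,\,m_1+2m_2+m_3,\,m_4)$. By Corollary \ref{corsmale}, the smallest critical vector of $\C P^2$ is $(1,0,3,2,1)$. In particular, every shelled $h$-tiling of $\C P^2$ uses pinched handles of index three.
\end{ex}

We now deduce the corollaries from Theorems \ref{theoineq} and \ref{theoexist}.

\begin{proof}[Proof of Corollary \ref{corsmale}]
Theorem \ref{theoineq} shows that 1) implies 2) and Proposition \ref{propstellar} that 3) implies 1). We claim that $M$ carries a Morse function whose vector $m'$ of numbers of critical points satisfies $s_j(m')=\max_\F s_j(b(M;\F))$ for every $j$. This holds for a perfect Morse function, by the usual Morse inequalities. If $M$ is simply connected and $n\geq 6$, Theorem 6.1 of \cite{Smale} provides a Morse function such that $m'_j=b_j(M;\Q)+q_j+q_{j-1}$, where $q_j$ is the least number of generators of the torsion subgroup $T_j$ of $H_j(M;\Z)$. Then $s_j(m')=s_j(b(M;\Q))+q_j$. By the universal coefficient theorem, $s_j(b(M;\F_p))=s_j(b(M;\Q))+\dim(T_j\otimes\F_p)$, and the last term equals $q_j$ for some prime $p$. This proves the claim.

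Condition 2) thus means that $\Phi^{-1}(c)\succeq m'$. By Theorem A of \cite{Ben}, see also \cite{Wel}, every $PL$-triangulation of $M$ has an iterated barycentric subdivision which carries a discrete Morse function with vector $m'$. Theorem \ref{theoexist} then gives 3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corthree}]
For $n=3$, $\Phi^{-1}(c)=(c_0,\frac12c_1,c_2-\frac12c_1,c_3)$, so that the four conditions mean that $\Phi^{-1}(c)\succeq(1,g,g,1)$. They are necessary by Theorem \ref{theoineq}. A Heegaard splitting of genus $g$ provides a Morse function with vector $m'=(1,g,g,1)$, so that they are sufficient by Theorem A of \cite{Ben} and Theorem \ref{theoexist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormin}]
The relation $m\succeq m'$ implies that $m_j\geq m'_j$ for every $j$. The vector $m$ of any Morse function on $M$ satisfies this relation with the vector $m'$ of the two previous proofs, so that the latter is the one of the statement. The matrix of $\Phi$ having non-negative entries, $\Phi(m')$ is entrywise the smallest critical vector, and $\mu(M)$ is the sum of its entries. Finally, $S^1\times S^{n-1}$ and $\R P^n$ carry Morse functions which are perfect over $\F_2$. The inner sum equals $2^{n-1}-1$ for $j=1$ and $1$ for $j=n-1$, while its sum over all $j$ is $\sum_{k=1}^{n-1}\binom{n-1}{k}2^{k-1}=\frac12(3^{n-1}-1)$.
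\end{proof}

\section{Morse inequalities}
\label{secineq}

In this section, $K$ is a closed triangulated manifold of dimension $n\geq 2$, equipped with a facet ordering whose critical vector is $c=\Phi(m)$.

\subsection{A curve made of facets}
\label{subseccurve}

The Betti numbers only depend on the characteristic of $\F$, so that we may assume this field to be algebraically closed. Let $A$ be the face ring of $K$, that is the quotient of $\F[x_v,\,v\in K^{[0]}]$ by the monomials whose supports are not faces. Then $H_K(t)=\sum_{l>0}\dim(A_l)t^l$. The reduced scheme $X=\textup{Proj}(A)$ is the union of the coordinate subspaces $\PP(F)\cong\PP^n$ spanned by the facets of $K$. Its open subset $\{x_v\neq 0\}$ is the spectrum of the face ring of $\lk_K(v)$, so that $X$ is Cohen--Macaulay by Reisner's criterion. By Hochster's formula, the local cohomology module $H^i_{\mathfrak m}(A)$ vanishes in positive degrees, equals $\widetilde H^{i-1}(K;\F)$ in degree zero, and vanishes in negative degrees if $i\leq n$. We refer to \S II.4 of \cite{Stan} for both results. In terms of sheaf cohomology, this reads
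\begin{equation}
\label{eqnHochster}
\dim H^q(X,\OO_X(l))=
\begin{cases}
\dim(A_l)&\text{if }l>0\text{ and }q=0,\\
0&\text{if }l>0\text{ and }q>0,\\
b_q(K;\F)&\text{if }l=0,\\
0&\text{if }l<0\text{ and }q<n.
\end{cases}
\end{equation}

Let us choose $n-1$ linear forms in the variables $x_v$ such that no maximal minor of their matrix of coefficients vanishes, and let $C\subset X$ be their zero scheme. When $K$ is a two-sphere, $C$ is a graph curve in the sense of D.~Bayer and D.~Eisenbud \cite{BayEis}.

\begin{lemma}
\label{lemmacurve}
The scheme $C$ is the reduced union of one line $\ell_F\subset\PP(F)$ for every facet $F$, and the Koszul complex of the chosen forms is a resolution of $\OO_C$. Moreover, $\ell_F$ meets the lines of the earlier facets in at least $\#R(F)$ distinct points.
\end{lemma}

\begin{proof}
By the condition on the minors, $C$ is disjoint from $\PP(\sigma)$ whenever $\#\sigma\leq n-1$, and the forms cut out a line $\ell_F$ in $\PP(F)$. This line is contained in no coordinate hyperplane of $\PP(F)$, since it would then meet the intersection of two of them. It thus meets these $n+1$ hyperplanes in $n+1$ distinct points. If $F\setminus\{v\}$ lies in another facet $F'$, the point of $\ell_F$ where $x_v$ vanishes belongs to $\ell_{F'}$. This proves the last statement.

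The curve $C$ is defined by $n-1$ equations in a Cohen--Macaulay scheme of pure dimension $n$. These equations hence form a regular sequence at every point of $C$, so that the Koszul complex is a resolution and $C$ is Cohen--Macaulay. Near the generic point of $\ell_F$, $X$ coincides with $\PP(F)$ and $C$ with $\ell_F$. Being generically reduced and without embedded point, $C$ is reduced.
\end{proof}

The next computation is a variant of Schenzel's formula \cite{Sch}.

\begin{prop}
\label{propsections}
For every $j\in\{0,\dots,n-1\}$,
$$\dim H^0(C,\OO_C(j))=\sum_{p=0}^{j-1}(-1)^p\binom{n-1}{p}\dim(A_{j-p})+\binom{n-1}{j}s_j\big(b(K;\F)\big).$$
\end{prop}

\begin{proof}
The Koszul resolution provides a spectral sequence converging to $H^{q-p}(C,\OO_C(j))$, with first page
$$E_1^{-p,q}=H^q(X,\OO_X(j-p))^{\oplus\binom{n-1}{p}},\qquad 0\leq p\leq n-1.$$
Let us consider the terms of non-positive total degree, that is such that $q\leq p$. By (\ref{eqnHochster}), they vanish when $p>j$, since $q\leq p<n$. When $p<j$, they vanish unless $q=0$. The sum $\sum_{q\leq p}(-1)^{q-p}\dim E_1^{-p,q}$ is therefore the right hand side of the statement.

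A non-zero term of total degree zero is of the form $E_r^{-p,p}$ with $p\leq j$. The differential maps it to some $E_r^{-p',p'+1}$ with $p'<p\leq j$. This term is zero, trivially if $p'<0$ and by (\ref{eqnHochster}) otherwise. So no differential goes from total degree zero to total degree one, and $\sum_{q\leq p}(-1)^{q-p}\dim E_r^{-p,q}$ does not depend on $r$. At the limit it equals $\dim H^0(C,\OO_C(j))$, since there is no cohomology in negative degrees.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{theoineq}]
Let $F_1,\dots,F_N$ be the ordered facets and $0\leq j<n$. Let $V_i$ be the space of sections of $\OO_C(j)$ which vanish on $\ell_{F_1},\dots,\ell_{F_i}$. Then $V_0=H^0(C,\OO_C(j))$, and $V_N=0$ since $C$ is reduced. By Lemma \ref{lemmacurve}, the restriction to $\ell_{F_i}$ embeds $V_{i-1}/V_i$ in the space of binary forms of degree $j$ which vanish at $\#R(F_i)$ given distinct points. Hence,
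$$\dim H^0(C,\OO_C(j))\leq\sum_{i=1}^N\max\big(0,\,j+1-\#R(F_i)\big).$$
The right hand side is the coefficient of $t^j$ in $\rho(t)/(1-t)^2$. By Proposition \ref{proprho}, it equals
$$\sum_{p=0}^{j-1}(-1)^p\binom{n-1}{p}\dim(A_{j-p})+\binom{n-1}{j}s_j(m).$$
We deduce from Proposition \ref{propsections} that $s_j(m)\geq s_j(b(K;\F))$. For $j=n$, both sides are equal to $(-1)^n\chi(K)$.
\end{proof}

\subsection{Fundamental group and Heegaard genus}
\label{subsecgenus}

We now assume $K$ to be connected and glue its facets one ridge at a time, in the spirit of the local constructions studied in \cite{BenZ}. Let $\Gamma\subset\vert K\vert$ be the dual graph of $K$, whose nodes are the facets and whose edges are the ridges. We say that an edge {\it enters} the later of its two ends, and we order the edges according to the facets they enter, breaking ties arbitrarily. For every vertex $v$ of $K$, the facets and ridges containing $v$ form a subgraph $\Gamma_v$, which is connected since it is the dual graph of the Cohen--Macaulay complex $\lk_K(v)$. An edge of $\Gamma_v$ is said to be {\it merging in} $\Gamma_v$ if its ends are not joined by a path of earlier edges of $\Gamma_v$. An edge of $\Gamma$ is {\it free} if it is merging in every $\Gamma_v$ which contains it. Let $\Gamma'$ be the graph made of all the nodes and all the free edges.

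\begin{lemma}
\label{lemmafree}
The graph $\Gamma'$ is connected, its fundamental group surjects onto that of $\vert K\vert$, and $b_1(\Gamma')\leq m_1-m_0+1$.
\end{lemma}

\begin{proof}
Every edge loop of $K$ is homotopic to a loop of $\Gamma$. Indeed, one chooses a facet containing each of its edges, and joins in $\Gamma_v$ the facets chosen for two consecutive edges meeting at $v$. An edge which is not free forms, with earlier edges, a cycle in some $\Gamma_v$. This cycle is contractible in the star of $v$. By induction on the order, every edge of $\Gamma$ is thus homotopic in $\vert K\vert$, with fixed ends, to a path of $\Gamma'$. The first two statements follow.

Let $N$ be the number of facets, $N_v$ the number of those containing $v$, and $p_v$ the number of pinches $(\{v\},F)$, so that $\sum_vp_v=c_1=(n-1)m_1$. The merging edges of $\Gamma_v$ form a spanning tree, so that there are $N_v-1$ of them. The nodes of $\Gamma_v$ which no edge of $\Gamma_v$ enters are the ones such that $R(F)\subset\{v\}$, and there are $p_v+1$ of them by Lemma \ref{lemmacount}. For each of the other $N_v-p_v-1$ nodes, the first edge of $\Gamma_v$ which enters it is merging. Hence exactly $p_v$ merging edges of $\Gamma_v$ are not the first edge of $\Gamma_v$ to enter their later end. Let us call them {\it extra at} $v$.

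Exactly $N-c_0$ edges of $\Gamma$ are the first to enter their later end. Let $e$ be a free edge which is not one of them, and let $e'$ be the first edge entering the same facet. The ridges $e$ and $e'$ have $n-1$ common vertices, and $e$ is extra at each of them. There are thus at most $c_1/(n-1)=m_1$ such edges $e$. The graph $\Gamma'$ has $N$ nodes and at most $N-m_0+m_1$ edges, whence the bound.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{theoineq}]
The statement on the fundamental group follows from Lemma \ref{lemmafree}. Let $n=3$, so that $K$ is combinatorial. It suffices to find a Heegaard splitting of genus $b_1(\Gamma')$. Here handlebodies may be non-orientable, and their genus is their first Betti number.

The graph $\Gamma$ is the one-skeleton of the cell decomposition dual to $K$, and $\Gamma_v$ is the one-skeleton of the three-cell $D_v$ dual to $v$. Let $W$ be a derived neighborhood of $\Gamma$. The closure $B_v$ of $D_v\setminus W$ is a ball. We identify its boundary with the two-sphere $\partial D_v$, in such a way that $B_v\cap W$ becomes a regular neighborhood of $\Gamma_v$.

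For every edge $e$ which is not free, let us choose a vertex $v$ such that $e$ lies in $\Gamma_v$ and is not merging there. Let $\Gamma(e)$ be the connected component of $e$ in the graph formed by $e$ and the earlier edges of $\Gamma_v$. For a given $v$, any two of these graphs are either disjoint, or the earlier one is contained in the later one. We may thus choose regular neighborhoods of them in the interior of $B_v\cap W$, thin but of increasing widths, whose boundaries are pairwise disjoint. Since $e$ lies on a cycle of $\Gamma(e)$, Jordan's theorem shows that its two sides face different boundary components of the neighborhood of $\Gamma(e)$. Let $\gamma_e\subset\partial W$ be one of these two curves. It runs along $e$ exactly once, and otherwise only along earlier edges.

The curves $\gamma_e$ lying on $\partial B_v$ are disjoint, so that they bound disjoint properly embedded discs in $B_v$. All these discs, together with the dual two-cells, cut the exterior of $W$ into balls. Hence $\vert K\vert$ is obtained from $W$ by attaching two-handles along disjoint curves, among which the $\gamma_e$, and then three-handles. Let $W'$ be the union of $W$ with the two-handles attached along the $\gamma_e$. If $e$ is the last edge which is not free, $\gamma_e$ runs once over the one-handle of $e$ and no other curve $\gamma_{e'}$ does. These two handles cancel without affecting the other ones. Proceeding in decreasing order, we find that $W'$ is a handlebody of genus $b_1(\Gamma')$. Its exterior has connected boundary and is made of two- and three-handles, so that it is a handlebody as well.
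\end{proof}

\section{Facet orderings of barycentric subdivisions}
\label{secexist}

\subsection{Morse orderings of vertices}
\label{subsecvertices}

A {\it polytopal sphere} is a complex isomorphic to the boundary complex of a simplicial convex polytope, including the sphere $\{\emptyset\}$ of dimension $-1$. Links, joins and barycentric subdivisions of polytopal spheres are polytopal. A {\it cap} of a polytopal sphere is a non-empty proper set of vertices which, in some realization as a polytope, is strictly separated from the other vertices by a hyperplane. For instance, a single vertex is a cap, and so is its complement. A {\it linear ordering} of the vertices is one given, in some realization, by an affine function which is injective on them. Every cap is an initial segment of a linear ordering.

\begin{defi}
\label{defmorse}
Let $L$ be a closed combinatorial manifold of positive dimension whose vertices are totally ordered, and let $A(v)$ be the set of neighbors of a vertex $v$ which precede $v$. The vertex $v$ is regular if $\lk_L(v)$ is polytopal and $A(v)$ is a cap of it. It is critical of index $j$ if $\lk_L(v)$ is a join $\Lambda_1*\Lambda_2$ of polytopal spheres such that $A(v)=\Lambda_1^{[0]}$ and $\dim(\Lambda_1)=j-1$. The order is a Morse ordering if every vertex is regular or critical.
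\end{defi}

The two cases are exclusive, since a cap spans a contractible subcomplex.

\begin{lemma}
\label{lemmacaps}
1) A linear ordering of a polytopal sphere $\Lambda$ of positive dimension is a Morse ordering. Its first and last vertices are critical, of indices $0$ and $\dim(\Lambda)$, and the other ones are regular.

2) If $\Lambda_1$, $\Lambda_2$ are polytopal spheres and $A$ is a cap of $\Lambda_1$, then $A$ and $A\cup\Lambda_2^{[0]}$ are caps of $\Lambda_1*\Lambda_2$.
\end{lemma}

\begin{proof}
1) Let $\varphi$ be the affine function. The link of a vertex $w$ is the boundary of its vertex figure, in which the hyperplane $\{\varphi=\varphi(w)\}$ separates the earlier neighbors from the later ones. By convexity, only the first vertex has no earlier neighbor and only the last one has no later neighbor.

2) Let $P_i$ be a polytope realizing $\Lambda_i$, and let $\varphi$ be an affine function on $P_1$ which is negative on $A$ and positive on the other vertices. For any choice of origins in the interiors of $P_1$ and $P_2$, the join is realized by the convex hull of $(P_1\times\{0\})\cup(\{0\}\times P_2)$. The function $(x_1,x_2)\mapsto\varphi(x_1)$ equals $\varphi(0)$ on $\Lambda_2^{[0]}$, and we may choose the origin of $P_1$ so as to give this value either sign.
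\end{proof}

\begin{lemma}
\label{lemmalinks}
Let $L$ be of dimension $n\geq 2$, equipped with a Morse ordering. For every vertex $v$, $\lk_L(v)$ carries a Morse ordering which begins with $A(v)$ and has the following property.

1) If $v$ is regular, or critical of index $0$ or $n$, it is a linear ordering.

2) If $v$ is critical of index $j$ with $0<j<n$, it has exactly four critical vertices. These are the first and last vertices of $A(v)$, of indices $0$ and $j-1$, and the first and last vertices outside $A(v)$, of indices $j$ and $n-1$.
\end{lemma}

\begin{proof}
In the first case, $A(v)$ is a cap, is empty or contains all the vertices of the link, and Lemma \ref{lemmacaps} applies. In the second case, $\lk_L(v)=\Lambda_1*\Lambda_2$, where both factors have at least two vertices. We list the vertices of $\Lambda_1$ in a linear ordering, and then those of $\Lambda_2$ in a linear ordering.

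A vertex $w$ of $\Lambda_1$ has link $\lk_{\Lambda_1}(w)*\Lambda_2$, and its earlier neighbors all lie in the first factor. If $w$ is the first vertex of $\Lambda_1$, it has none. If it is the last one, they are all the vertices of $\lk_{\Lambda_1}(w)$, which has dimension $j-2$. Otherwise $w$ is regular by Lemma \ref{lemmacaps}. A vertex $w$ of $\Lambda_2$ has link $\Lambda_1*\lk_{\Lambda_2}(w)$, and all the vertices of $\Lambda_1$ precede it. If $w$ is the first vertex of $\Lambda_2$, these are its only earlier neighbors. If it is the last one, all its neighbors are earlier. Otherwise $w$ is again regular by Lemma \ref{lemmacaps}.
\end{proof}

\subsection{Facet orderings on first barycentric subdivisions}
\label{subsecfirst}

Let $L$ be a closed combinatorial manifold of dimension $n\geq 1$ equipped with a Morse ordering. The facets of $\sd(L)$ are the chains $\{v_0\}\subset\{v_0,v_1\}\subset\dots\subset\{v_0,\dots,v_n\}$ of faces of $L$, which we write as sequences $(v_0,\dots,v_n)$. For $i<n$, let $L(v_0,\dots,v_i)$ be the link of the face $\{v_0,\dots,v_i\}$, and let $A(v_0,\dots,v_i)$ be the set of earlier neighbors of $v_i$ in $L(v_0,\dots,v_{i-1})$, the latter being $L$ when $i=0$. By induction on $i$, we equip $L(v_0,\dots,v_i)$ with an ordering of its vertices which begins with $A(v_0,\dots,v_i)$. It is given by Lemma \ref{lemmalinks} when $i<n-1$. When $i=n-1$, the link consists of two points and we take any such ordering. We then order the facets of $\sd(L)$ lexicographically. This procedure is modelled on the recursive atom orderings of A.~Bj\"orner and M.~Wachs \cite{BjoW}.

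Let us set $Q^n_0(t)=1$ and, for $1\leq j\leq n$,
$$Q^n_j(t)=\sum_{k=j}^{n-1}\binom{n-1}{k}\binom{k-1}{j-1}t^k,$$
so that $Q^n_n=0$. These polynomials satisfy
\begin{equation}
\label{eqnrec}
Q^n_j(t)=t\,Q^{n-1}_{j-1}(t)+(1+t)\,Q^{n-1}_j(t)\qquad\text{for }0<j<n.
\end{equation}
For $j=1$, this follows from $Q^n_1(t)=(1+t)^{n-1}-1$. For $2\leq j\leq k$, the coefficient of $t^k$ on the right is $\binom{n-2}{k-1}\big(\binom{k-2}{j-2}+\binom{k-2}{j-1}\big)+\binom{n-2}{k}\binom{k-1}{j-1}=\binom{n-1}{k}\binom{k-1}{j-1}$.

\begin{prop}
\label{propfirst}
For every vertex $v$ of $L$, let $P_v(t)$ be the sum of $t^{\#\sigma}$ over all pinches $(\sigma,F)$ of the lexicographic ordering of $\sd(L)$ such that $F$ begins with $v$. Then $P_v=0$ if $v$ is regular or is the first vertex of $L$. If $v$ is any other vertex, critical of index $j$, then $P_v=Q^n_j$.
\end{prop}

\begin{proof}
We identify the link of $\hat v$ in $\sd(L)$ with $\sd(L(v))$, which carries its own lexicographic ordering. The facets beginning with $v$ are the ones containing $\hat v$. They are of the form $F=\hat v*G$, where $G=(v_1,\dots,v_n)$ is a facet of $\sd(L(v))$. Let us call $G$ {\it lower} if $v_1\in A(v)$ and {\it upper} otherwise, so that the lower facets come first. The other facet of $\sd(L)$ containing the ridge $G$ is $(v_1,v,v_2,\dots,v_n)$, while the other ridges of $F$ contain $\hat v$. Hence,
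\begin{equation}
\label{eqnR}
R(F)=R(G)\cup\{\hat v\}\ \text{ if $G$ is lower}\qquad\text{and}\qquad R(F)=R(G)\ \text{ if $G$ is upper.}
\end{equation}

Let $\gamma$ be a face such that $R(G)\subset\gamma\subset G$. All the facets containing $\hat v*\gamma$ begin with $v$, so that $(\hat v*\gamma,F)$ is a pinch if and only if $(\gamma,G)$ is one. By (\ref{eqnR}), $(\gamma,F)$ can only be a pinch when $G$ is upper, which we now assume. It is then a pinch whenever $(\gamma,G)$ is. Suppose conversely that $(\gamma,F)$ is a pinch while $(\gamma,G)$ is not, so that $\gamma$ lies in a facet beginning with a vertex $w$ which precedes $v$. If $\gamma$ were not empty, $w$ would belong to the smallest face of this chain. Then $w\in A(v)$, and $\gamma$ would lie in a facet of $\sd(L(v))$ beginning with $w$. That facet is lower and thus precedes $G$, a contradiction. So $\gamma$ is empty and $G$ is the first facet of $\sd(L(v))$. As $G$ is upper, $A(v)$ is empty. This pinch does occur when $A(v)$ is empty and $v$ is not the first vertex of $L$. We have proved that
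$$P_v(t)=t\,P^-(t)+(1+t)\,P^+(t)+\epsilon_v,$$
where $P^-$ and $P^+$ are the sums of $t^{\#\gamma}$ over the pinches $(\gamma,G)$ of $\sd(L(v))$ with $G$ lower and upper respectively, and where $\epsilon_v=1$ if $v$ has index $0$ and is not the first vertex, $\epsilon_v=0$ otherwise.

We now proceed by induction on $n$. If $n=1$, $L(v)$ consists of two points and has no pinch, so that $P_v=\epsilon_v$ as required. Let $n\geq 2$. In the first case of Lemma \ref{lemmalinks}, the induction hypothesis and Lemma \ref{lemmacaps} give $P^-=P^+=0$, since $Q^{n-1}_{n-1}=0$. Again $P_v=\epsilon_v$ as required. In the second case, it gives $P^-=Q^{n-1}_{j-1}$ and $P^+=Q^{n-1}_j$, so that $P_v=Q^n_j$ by (\ref{eqnrec}).
\end{proof}

In order to reach all the solutions of the Morse inequalities, we need to modify this ordering slightly. Let us call {\it twins of type} $j$ two facets which are consecutive in the ordering, share a ridge, and whose restriction sets both have $j+1$ elements.

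\begin{lemma}
\label{lemmatwins}
Let $n\geq 2$ and let $v_0$ be a regular vertex of $L$.

1) If $v_0$ has exactly one earlier neighbor, then for every $j\in\{0,\dots,n-2\}$, there are twins of type $j$ beginning with $v_0$.

2) If $v_0$ has exactly one later neighbor, there are twins of type $n-1$ beginning with $v_0$.
\end{lemma}

\begin{proof}
Let us call {\it descent} of a sequence an index $i$ such that $v_{i+1}\in A(v_0,\dots,v_i)$. By repeated use of (\ref{eqnR}), the cardinality of the restriction set of $(v_0,\dots,v_n)$ is its number of descents, increased by one if $v_n$ is the second point of $L(v_0,\dots,v_{n-1})$. So if $(v_0,\dots,v_{n-1})$ has $j$ descents and $A(v_0,\dots,v_{n-1})$ is a single point, the two facets which extend this sequence are twins of type $j$.

Since $v_0$ is regular, Lemmas \ref{lemmacaps} and \ref{lemmalinks} show that the ordering of $L(v_0,\dots,v_i)$ is linear for every $i\leq n-2$. In a linear ordering of a sphere of positive dimension, the second vertex has exactly one earlier neighbor, and the last but one has exactly one later neighbor.

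1) We choose for $v_i$ the last vertex of $L(v_0,\dots,v_{i-1})$ if $n-1-j\leq i\leq n-2$, and its second vertex for the other values of $i\in\{1,\dots,n-1\}$. For $i\leq n-2-j$, the set $A(v_0,\dots,v_i)$ is reduced to the first vertex of $L(v_0,\dots,v_i)$, so that $i$ is not a descent. For $n-1-j\leq i\leq n-2$, it contains all the vertices of this link, so that $i$ is a descent. There are thus $j$ descents, and $A(v_0,\dots,v_{n-1})$ is a single point.

2) We choose for $v_i$ the last but one vertex of $L(v_0,\dots,v_{i-1})$, for every $i\in\{1,\dots,n-1\}$. Each set $A(v_0,\dots,v_i)$ then contains all the vertices of $L(v_0,\dots,v_i)$ except the last one. There are thus $n-1$ descents, and $A(v_0,\dots,v_{n-1})$ is a single point.
\end{proof}

\subsection{Proof of Theorem \ref{theoexist}}
\label{subsecproof}

By Theorem 1 of \cite{AdipIzm}, every piecewise linear sphere becomes polytopal after sufficiently many barycentric subdivisions. We need the following consequence, which is Corollary 2 of that paper, and include a short derivation.

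\begin{lemma}
\label{lemmapolytopal}
Let $K$ be a closed combinatorial $n$-manifold. For every large enough $d$, the links of all the non-empty faces of $\sd^d(K)$ are polytopal.
\end{lemma}

\begin{proof}
The link in $\sd(K)$ of a chain $\sigma_0\subset\dots\subset\sigma_q$ is $P*\sd(\lk_K(\sigma_q))$, where $P$ is a join of barycentric subdivisions of boundaries of simplices. The links of $\sd^d(K)$ are thus obtained from those of $K$ by $d$ operations $\Lambda\mapsto P*\sd(\Lambda)$, where $P$ belongs to a finite list of polytopal spheres and the dimension remains less than $n$. These operations preserve polytopality. If the lemma failed, K\"onig's lemma would provide an infinite sequence of non-polytopal piecewise linear spheres, each obtained from the previous one by such an operation. Their dimensions being bounded, $P=\{\emptyset\}$ from some rank on. This contradicts Theorem 1 of \cite{AdipIzm}.
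\end{proof}

Let now $K$, $m'$ and $c=\Phi(m)$ be as in Theorem \ref{theoexist}. For $0\leq j<n$, we set
$$a_j=\binom{n-1}{j}\big(s_j(m)-s_j(m')\big).$$
These numbers are non-negative by assumption. They are integers by Lemma \ref{lemmaPhi}, since $c$ and $\Phi(m')$ belong to $\Z^{n+1}$. Let $a$ be their sum and $K'=\sd^{d-2}(K)$. This complex carries a discrete Morse function with vector $m'$, see \S\ref{subsecprelim}. For every large enough $d$, it has at least $a$ non-critical vertices and $a$ non-critical facets, and its links are polytopal by Lemma \ref{lemmapolytopal}.

We order the vertices of $L=\sd(K')$ as in the proof of Theorem 1.1 of \cite{Wel}. That is, we follow the filtration given by the discrete Morse function, and for every pair $\theta\subset\tau$ we put $\hat\tau$ just before $\hat\theta$. The link of a vertex $\hat\sigma$ is the join of the polytopal spheres $\sd(\partial\sigma)$ and $\sd(\lk_{K'}(\sigma))$. If $\sigma$ is a critical face, $A(\hat\sigma)$ is the set of vertices of the first factor, so that $\hat\sigma$ is critical of index $\dim(\sigma)$. If $\theta\subset\tau$ is a pair, $A(\hat\tau)$ consists of all the vertices of $\sd(\partial\tau)$ except $\hat\theta$, while $A(\hat\theta)$ consists of the vertices of $\sd(\partial\theta)$ together with the single vertex $\hat\tau$ of the second factor. Both sets are caps by Lemma \ref{lemmacaps}, so that $\hat\tau$ and $\hat\theta$ are regular. We have thus obtained a Morse ordering of $L$ with $m'_j$ critical vertices of index $j$.

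Let $c'$ be the critical vector of the lexicographic ordering of $\sd(L)=\sd^d(K)$. The number of pinches with empty face is $c'_0-1$, and the first vertex of $L$ has index $0$. Proposition \ref{propfirst} therefore gives
$$\sum_{k=0}^{n-1}c'_kt^k=\sum_{j=0}^nm'_jQ^n_j(t).$$
This means that $c'$ and $\Phi(m')$ agree in all degrees less than $n$. By Lemmas \ref{lemmacount} and \ref{lemmaPhi}, $s_n(c')=(-1)^n\chi(K)=s_n(m')=s_n(\Phi(m'))$, so that $c'=\Phi(m')$.

Every non-critical vertex of $K'$ is paired with an edge $\tau$, and $\hat\tau$ is then a regular vertex of $L$ with exactly one earlier neighbor. Every non-critical facet $\tau$ of $K'$ is paired with a ridge, and $\hat\tau$ is then a regular vertex with exactly one later neighbor. By Lemma \ref{lemmatwins}, we may thus choose $a_j$ pairs of twins of type $j$ for every $j<n$, in such a way that different pairs begin with different vertices. Let us exchange the two facets of each pair in the ordering. Such an exchange adds one element to the restriction set of one twin, removes one from that of the other, and does not affect the remaining facets. For twins of type $j$, it adds $t^{j+2}+t^j-2t^{j+1}=t^j(1-t)^2$ to $\rho(t)$.

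Let $\Phi(m'')$ be the critical vector of the resulting ordering. By Proposition \ref{proprho},
$$\binom{n-1}{j}s_j(m'')=\binom{n-1}{j}s_j(m')+a_j=\binom{n-1}{j}s_j(m)$$
for every $j<n$, and $s_n(m'')=s_n(m')=s_n(m)$. Hence $m''=m$ and this facet ordering of $\sd^d(K)$ has critical vector $c$. The last statement of the theorem follows from Proposition \ref{propstellar}. \qed

\begin{rem}
\label{finalremark}
1) When the links of $K$ are polytopal, which is always the case in dimension at most three, the proof shows that $\sd^2(K)$ already carries a facet ordering with critical vector $\Phi(m')$.

2) The proof of the first part of Theorem \ref{theoineq} only uses that $K$ is pure and that the links of its vertices are Cohen--Macaulay over $\F$. It thus applies to all Buchsbaum complexes, in particular to triangulated manifolds with boundary. It does not extend to $h$-tilings which are not shelled, since products of a sphere and a torus carry some without any critical tile \cite{WelProd}.

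3) At $t=1$, the identity (\ref{eqncount}) shows that $\sum_F2^{n+1-\#R(F)}$ exceeds the number of non-empty faces by $c_0+\dots+c_{n-1}$. This sum is the function that Kalai \cite{Kal} minimizes over the acyclic orientations of the dual graph. For the manifolds of Corollary \ref{cormin}, the least excess over all triangulations and all acyclic orientations is thus $\mu(M)-m'_n$.

4) The vector $m=\Phi^{-1}(c)$ need not be integral, but it behaves under duality like the vector of a Morse function. Reversing the ordering of a closed triangulated manifold replaces $\rho(t)$ with $t^{n+1}\rho(1/t)$, and the Dehn--Sommerville relations of \cite{Klee} read $H_K(1/t)=(-1)^{n+1}H_K(t)-\chi(K)$. By Proposition \ref{proprho}, it therefore replaces $(m_0,\dots,m_n)$ with $(m_n,\dots,m_0)$.

5) The second part of Theorem \ref{theoineq} may be compared with the lower bound on face numbers in terms of the fundamental group proved by S.~Murai and I.~Novik \cite{MurNov}. For a general closed combinatorial manifold of dimension at least four, a gap remains between Theorems \ref{theoineq} and \ref{theoexist}. We do not know whether every facet ordering satisfies $\Phi^{-1}(c)\succeq m'$ for the vector $m'$ of some piecewise linear handle decomposition.
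\end{rem}

\end{document}
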